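\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Global exponential stabilization of a ball in a compressible fluid]{Global exponential stabilization of a rigid ball in a compressible viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

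\begin{abstract}
A rigid ball moves in a bounded three-dimensional container filled with a viscous compressible fluid, and is tied to a point $h_1$ by a spring and a damper. Roy and Takahashi showed that such a feedback brings small smooth data to rest at $h_1$. We treat all data of finite energy, all constant gains $k_p>0$, $k_d\geq0$ and all adiabatic exponents $\gamma>3/2$. We construct a global weak solution whose energy decays exponentially, although the ball may hit the wall. We also show that every weak solution satisfying the strong energy inequality decays exponentially while the ball is off the wall. The container is subject to two geometric conditions, neither of which can be dropped. In an arbitrary container the same conclusions hold for a nonlinear spring that does not depend on the state of the fluid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

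Let $\Omega\subset\R^3$ be a bounded domain of class $C^3$, with outward unit normal $n$. It contains a homogeneous rigid ball $\mc B(t)$ of radius $1$ and center $h(t)$, and a fluid that fills $\mc F(t)=\Omega\setminus\ov{\mc B(t)}$. The density $\rho$ and velocity $u$ of the fluid, and the linear and angular velocities $\ell$, $\omega$ of the ball, obey
\begin{equation}\label{system}
\left\{\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\qquad \partial_t(\rho u)+\div(\rho u\otimes u)=\div\mathbb S(u)-\nabla p &&\text{in }\mc F(t),\\
&m\ell'=-\int_{\partial\mc B(t)}(\mathbb S(u)-p\mathbb I_3)N\,d\Gamma+w,\qquad h'=\ell,\\
&J\omega'=-\int_{\partial\mc B(t)}(x-h)\times(\mathbb S(u)-p\mathbb I_3)N\,d\Gamma,\\
&u=0\ \text{ on }\partial\Omega,\qquad u=\ell+\omega\times(x-h)\ \text{ on }\partial\mc B(t),\\
&(\rho,\rho u,h,\ell,\omega)|_{t=0}=(\rho_0,\rho_0u_0,h_0,\ell_0,\omega_0).
\end{aligned}\right.
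\end{equation}
Here $N$ is the unit normal pointing into the ball, $\rho_{\mc B}>0$ is the density of the ball, $m=\frac43\pi\rho_{\mc B}$ and $J=\frac25m$. With $\mathbb D(u)$ the symmetric part of $\nabla u$,
\[
p=a\rho^\gamma,\qquad \mathbb S(u)=2\mu\mathbb D(u)+\lambda\div u\,\mathbb I_3,\qquad a>0,\quad\gamma>\tfrac32,\quad\mu>0,\quad\lambda+\mu\geq0 .
\]
We put
\[
d(x)=\dist(x,\partial\Omega),\qquad \Omega^0=\{x\in\Omega:d(x)>1\},\qquad \mc A=\{x\in\Omega:d(x)\geq1\}.
\]
The center of the ball lies in $\mc A$, and there is \emph{contact} when $d(h)=1$. Given a target $h_1\in\Omega^0$, the control is the feedback
\begin{equation}\label{feedback}
w=-\nabla V(h)-k_d\ell,\qquad k_d\geq0 .
\end{equation}
Unless stated otherwise, $V$ is the potential of a linear spring,
\begin{equation}\label{spring}
V(h)=\tfrac{k_p}{2}|h-h_1|^2,\qquad k_p>0,
\end{equation}
so that $w=k_p(h_1-h)-k_d\ell$ is the proportional-derivative law.

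Roy and Takahashi \cite[Theorems 1.1 and 1.2]{RT} studied this law with $k_d>0$ and a gain $k_p(t)$ that increases from $0$ to $1$ in finite time. They assume that $|h_0-h_1|$ is small and that the other data are compatible and close to rest in $H^3$. They obtain a unique global strong solution, which tends to the rest state at $h_1$; no rate is given. Our aim is to remove these restrictions and to obtain a rate.

For large data we have to work with weak solutions. We consider \emph{data of finite energy}:
\[
h_0\in\mc A,\quad 0\leq\rho_0\in L^\gamma(\mc F(0)),\quad \rho_0|u_0|^2\in L^1(\mc F(0)),\quad \ell_0,\omega_0\in\R^3,
\]
where the mean value $\ov\rho$ of $\rho_0$ on $\mc F(0)$ is positive. The energy and the dissipation are
\begin{gather*}
E=\int_{\mc F(t)}\Big(\frac12\rho|u|^2+P(\rho,\ov\rho)\Big)dx+\frac m2|\ell|^2+\frac J2|\omega|^2+V(h),\qquad
D=\int_\Omega\mathbb S(u):\nabla u\,dx+k_d|\ell|^2,
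\end{gather*}
where $P(z,y)=\frac a{\gamma-1}\big(z^\gamma-y^\gamma-\gamma y^{\gamma-1}(z-y)\big)\geq0$. The energy of the data is denoted by $E_0$. We extend $\rho$ by $0$ outside $\mc F(t)$, and $u$ by the rigid velocity in $\mc B(t)$ and by $0$ outside $\Omega$. The total density is $\varrho=\rho+\rho_{\mc B}\mathbf 1_{\mc B(t)}$. The following notion is that of Feireisl \cite{F03}, which is also used in \cite[Section 4]{RT}.

\begin{defin}\label{def:weak}
A triplet $(\rho,u,h)$ is a global weak solution of \eqref{system}--\eqref{feedback} if:
\begin{enumerate}
\item[(i)] $h$ is Lipschitz with values in $\mc A$, $h(0)=h_0$, $h'=\ell$, $\rho\geq0$, $\rho(0)=\rho_0$, and for all $T>0$
\[
\rho\in L^\infty(0,T;L^\gamma)\cap C([0,T];L^1),\qquad u\in L^2(0,T;H^1_0(\Omega)),\qquad \varrho|u|^2\in L^\infty(0,T;L^1);
\]
\item[(ii)] for $b(z)=z$, and for every $b\in C^1$ such that $b'(z)=0$ for large $z$,
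\begin{equation}\label{renorm}
\partial_tb(\rho)+\div(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\div u\quad\text{in }\mc D'((0,\infty)\times\R^3);
\end{equation}
\item[(iii)] for every $\phi\in C_c^\infty([0,\infty)\times\Omega)$ that coincides with a rigid field $\ell_\phi(t)+\omega_\phi(t)\times(x-h(t))$ in a neighborhood of $\{(t,x):x\in\ov{\mc B(t)}\}$,
\begin{multline}\label{momentum}
\int_0^\infty\!\!\int_\Omega\Big(\varrho u\cdot\partial_t\phi+\varrho u\otimes u:\mathbb D(\phi)+p\div\phi-\mathbb S(u):\mathbb D(\phi)\Big)dx\,dt\\
+\int_0^\infty w\cdot\ell_\phi\,dt=-\int_\Omega\varrho_0u_0\cdot\phi(0)\,dx;
\end{multline}
\item[(iv)] $E(t)+\int_0^tD\leq E_0$ for a.e. $t>0$.
\end{enumerate}
It satisfies the strong energy inequality if moreover $E(t)+\int_s^tD\leq E(s)$ for a.e. $s>0$ and a.e. $t>s$.
\end{defin}

Our hypotheses on the geometry are as follows.
\begin{enumerate}
\item[(H1)] There is $R>1$ such that, for each $x\in\partial\Omega$, the open ball of radius $R$ centered at $x-Rn(x)$ lies in $\Omega$.
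\item[(H2)] There is no $x\in\partial\Omega$ such that $h_1-x$ is a positive multiple of $n(x)$.
\end{enumerate}
Under (H1) the ball can touch the wall at only one point at a time. Condition (H2) says that the spring never presses the ball straight against the wall. It holds whenever $\Omega$ is star-shaped with respect to $h_1$, and thus for every target if $\Omega$ is convex.

\begin{thm}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $k_p>0$, $k_d\geq0$, $\ov\rho>0$ and $E_*>0$ be arbitrary. There exists $c>0$ such that, for all data with mean density $\ov\rho$ and energy $E_0<E_*$, the system \eqref{system}--\eqref{spring} has a global weak solution satisfying
\begin{equation}\label{decay}
E(t)\leq2E_0\,e^{-ct}\qquad\text{for a.e. }t>0 .
\end{equation}
\end{thm}

In particular $|h-h_1|$, $|\ell|$, $|\omega|$, $\|\sqrt\rho\,u\|_{L^2}$ and $\|\rho-\ov\rho\|_{L^\gamma(\mc F(t))}$ decay exponentially. Vacuum is allowed. The ball may start on the wall or hit it later, but all contact ends before a time that is uniform for $E_0<E_*$.

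Weak solutions are not unique. If $d(h_0)=1$, the state of rest with the ball at $h_0$ is a weak solution, since the test functions in \eqref{momentum} then vanish on the ball. So \eqref{decay} cannot hold for all weak solutions. The next result shows that returning to the wall is the only obstruction to convergence.

\begin{thm}\label{thm:all}
Under the assumptions of Theorem~\ref{thm:main}, there exist $C,c>0$ with the following property. Consider any weak solution with mean density $\ov\rho$ and $E_0<E_*$, and any interval $(T_1,T_2)$, $0\leq T_1<T_2\leq\infty$, without contact. Then
\[
\int_{T_1}^{T_2}E\,dt\leq CE_0 .
\]
In particular $h(t)\to h_1$ if $T_2=\infty$. If the strong energy inequality holds, then also
\[
E(t)\leq2E_0\,e^{-c(t-T_1)}\qquad\text{for a.e. }t\in(T_1,T_2).
\]
\end{thm}

The constants do not depend on how close the ball comes to the wall. Without (H1) and (H2) we have the following result.

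\begin{thm}\label{thm:any}
Let $\Omega$ be any bounded domain of class $C^3$, and let $h_1\in\Omega^0$, $k_p>0$, $k_d\geq0$.
\begin{enumerate}
\item[(a)] The conclusions of Theorems~\ref{thm:main} and \ref{thm:all} hold if $E_*<\frac{k_p}2(d(h_1)-1)^2$.
\item[(b)] Let $h_0$ be in the same connected component of $\Omega^0$ as $h_1$. There exist an open set $U\ni h_0,h_1$ with $\ov U\subset\Omega^0$ and a potential $V\in C^\infty(U)$, given by \eqref{spring} near $h_1$, such that these conclusions hold for the feedback \eqref{feedback}, for every $\ov\rho$ and every $E_*$. Here solutions are understood to satisfy $h(t)\in U$.
\end{enumerate}
In both cases contact never occurs.
\end{thm}

The potential in (b) depends only on $\Omega$, $h_0$, $h_1$ and $k_p$. Our method also gives a rate in the setting of \cite{RT}.

\begin{cor}\label{cor:RT}
The strong solutions of \cite[Theorem 1.1]{RT} satisfy, for some $C,c>0$,
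\[
\|\rho(t)-\ov\rho\|_{H^2(\mc F(t))}+\|u(t)\|_{H^2(\mc F(t))}+|h(t)-h_1|+|\ell(t)|+|\omega(t)|\leq Ce^{-ct}.
\]
\end{cor}

Finally, the geometric hypotheses of Theorem~\ref{thm:main} cannot be dropped.

\begin{prop}\label{prop:sharp}
Let $h^*\in\mc A$ be a contact position of one of the following two kinds:
\begin{enumerate}
\item[(a)] {\rm(H1)} holds and $h^*=x-n(x)$, where $x\in\partial\Omega$ violates {\rm(H2)};
\item[(b)] $\partial\Omega$ contains an open cap of the unit sphere centered at $h^*$.
\end{enumerate}
There is $C>0$ such that every weak solution of \eqref{system}--\eqref{spring} with $\rho_0=\ov\rho$, $u_0=0$ and $\ell_0=\omega_0=0$ satisfies
\[
|h(t)-h^*|\leq Ce^{Ct}|h_0-h^*|^{1/2}\qquad(t\geq0).
\]
\end{prop}

In both cases, every solution starting from rest at $h^*$ stays there. Moreover, \eqref{decay} with a uniform $c$ fails for initial positions close to $h^*$. Thus, under (H1), condition (H2) is necessary and sufficient for Theorem~\ref{thm:main}. Also, $R>1$ cannot be weakened to $R=1$, even for convex $\Omega$: take a smooth convex solid of revolution whose principal curvatures are at most $1$, and equal to $1$ near one pole.

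Some questions are left open. We do not know whether the linear spring stabilizes all data in containers where the ball can touch the wall at several isolated points. For the solution of Theorem~\ref{thm:main} we prove the energy inequality only in the form (iv), and \eqref{decay} is inherited from approximate solutions.

Let us describe earlier work. For a compressible fluid containing rigid bodies, weak solutions were built by Desjardins and Esteban \cite{DE} up to contact, and by Feireisl \cite{F03} for all times. Small strong solutions are due to Boulakia and Guerrero \cite{BG}. The spring-damper feedback was analyzed for an incompressible fluid by Takahashi, Tucsnak and Weiss \cite{TTW}, who reach distant targets by switching the anchor point. The chapter \cite{MRT} continues \cite{RT} and addresses distant targets. We could not consult it; as we recall it, it concerns strong solutions with small initial velocities. Jin, Ne\v casov\'a, Oschmann and Roy \cite{JNOR} give situations in which a control prevents collisions in a compressible fluid. The closest large-data stabilization result known to us is that of Tucsnak and Xu \cite{TX}, for a particle in a one-dimensional Burgers fluid, where contact does not occur. Our multiplier for $h-h_1$ is the analogue of theirs.

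For a compressible fluid without a body, exponential decay of weak solutions was obtained with the Bogovskii operator by Fang, Zi and Zhang \cite{FZZ} for bounded densities, and by Peng, Shi and Wu \cite{PSW} in general. See \cite{SX} for potential forces, and \cite{BN} for Bogovskii operators that follow a moving body. Section~\ref{sec:target} adapts this method.

The main difficulty here is to obtain estimates that are uniform up to contact. The closest idea is due to Trifunovi\'c \cite{T}, who proves that an elastic plate detaches from a flat bottom in a compressible fluid with $\gamma>3$. He uses a vertical test field that is linear across the gap. The pressure and one convective term then have a good sign, and the viscous term produces the time derivative of a logarithm. The same mechanism operates in Section~\ref{sec:wall}, with three additions. Our test field makes the ball roll, which allows a force oblique to the wall. Its divergence is corrected so as to be almost nonnegative everywhere. Finally, the singular convective terms are absorbed by the terms of good sign, which gives the whole range $\gamma>3/2$.

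Section~\ref{sec:apriori} contains the a priori estimates. In Section~\ref{sec:existence} we construct the solutions and prove Theorems~\ref{thm:main}--\ref{thm:any} and Corollary~\ref{cor:RT}. Section~\ref{sec:sharp} contains the proof of Proposition~\ref{prop:sharp}.

\subsection*{Notation}
We write $B(x,r)$ for an open ball, $\widehat{\mc B}(h)=B(h,1)$ and $\widehat{\mc F}(h)=\Omega\setminus\ov{B(h,1)}$. The norm of $L^q$ in the space variable is $\|\cdot\|_q$. The constants $C,c>0$, including those in the notation $O(\cdot)$, may depend on $\Omega$, the physical parameters, the feedback, $\ov\rho$, $E_*$ and the set $K$ below. They never depend on the solution or on the time interval.

\section{A priori estimates}\label{sec:apriori}

We treat all the feedback laws together. In this section and the next, $U\subset\R^3$ is an open set containing $h_1$, and $V\in C^2(U)$ is given by \eqref{spring} near $h_1$ and is positive elsewhere. We recall that under (H1) the function $d$ is of class $C^2$ on $\{x\in\ov\Omega:d(x)<R\}$.

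\begin{defin}
A compact set $K\subset U\cap\mc A$ is \emph{free} if $\nabla V\neq0$ on $K\setminus\{h_1\}$ and one of the following holds:
\begin{itemize}
\item $K\subset\Omega^0$;
\item {\rm(H1)} holds, and $\nabla V(h)$ is not a positive multiple of $\nabla d(h)$ at any $h\in K$ with $d(h)=1$.
\end{itemize}
\end{defin}

The main result of this section bounds the energy by the dissipation. It does not use any energy inequality. It allows for a repulsion $\beta$ from the wall and for a torque $\varpi$, both needed in Section~\ref{sec:existence}.

\begin{prop}\label{prop:key}
Let $K$ be free and let $\ov\rho,E_*>0$. There exist $C,\eps_0>0$ with the following property. Let $(\rho,u,h)$ satisfy {\rm(i)--(iii)} of Definition~\ref{def:weak} on a bounded open interval $I$, with no initial condition, with mean density $\ov\rho$, and with $w\cdot\ell_\phi$ replaced by $w\cdot\ell_\phi+\varpi\cdot\omega_\phi$. Assume that
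\[
w=-\nabla V(h)+\beta\nabla d(h)+f,\qquad f,\varpi\in L^2(I),\qquad 0\leq\beta\in L^\infty(I),
\]
that $\beta=0$ when $d(h)\geq1+\eps_0$, and that $h\in K\cap\Omega^0$ and $E\leq E_*$ on $I$. Then
\begin{equation}\label{key}
\int_IE\,dt\leq C\esssup_IE+C\int_IY^2\,dt,\qquad\text{where }Y^2=\|\nabla u\|_2^2+|f|^2+|\varpi|^2 .
\end{equation}
\end{prop}

Until the end of its proof, we work under the assumptions of this proposition. By exhausting $I$ we may assume that there is no contact on $\ov I$. The energy bound, the Sobolev inequality and $\gamma>3/2$ give
\begin{equation}\label{basic}
\|\varrho\|_\gamma+|\ell|+|\omega|\leq C,\qquad |\ell|+|\omega|+\int_\Omega\varrho|u|\leq CY,\qquad \int_\Omega\varrho|u|^2\leq\|\varrho\|_{3/2}\|u\|_6^2\leq CY^2 .
\end{equation}

\subsection{Test functions}

\begin{lem}\label{lem:test}
Let $\phi$ be continuous on $\ov I\times\ov\Omega$, with $\nabla\phi\in L^\infty$ and $\partial_t\phi\in L^2(I;L^\infty)$. Assume that $\phi=0$ on $\partial\Omega$ and $\phi=\ell_\phi+\omega_\phi\times(x-h)$ on $\mc B(t)$. Then $M_\phi=\int_\Omega\varrho u\cdot\phi\,dx$ agrees a.e. with an absolutely continuous function, and
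\begin{equation}\label{Mphi}
M_\phi'=\int_\Omega\varrho u\cdot(\partial_t\phi+u\cdot\nabla\phi)+\int_\Omega p\div\phi-\int_\Omega\mathbb S(u):\nabla\phi+w\cdot\ell_\phi+\varpi\cdot\omega_\phi .
\end{equation}
\end{lem}

\begin{proof}
The statement is local in time. On a short interval, choose $\vartheta\in C_c^\infty(\Omega)$ equal to $1$ near all the balls $\ov{\mc B(t)}$. Write $\phi=\vartheta\phi_{\mc B}+\phi_{\mc F}$, where $\phi_{\mc B}$ is the rigid field that agrees with $\phi$ on the ball. Its coefficients are $H^1$ in time, and mollifying them gives approximations of $\vartheta\phi_{\mc B}$ that are allowed in \eqref{momentum}.

The field $\phi_{\mc F}$ vanishes on the ball and satisfies $|\phi_{\mc F}|\leq C_\phi\dist(x,\partial\mc F(t))$. We cut it off within distance $\delta$ of $\partial\mc F(t)$. Since $h$ is Lipschitz, the resulting gradients are bounded, and the time derivatives are bounded by a fixed function in $L^2(I)$. Both converge a.e. as $\delta\to0$. After a mollification these fields are allowed in \eqref{momentum}, and we conclude by dominated convergence.
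\end{proof}

\subsection{Estimates away from the target}\label{sec:wall}

\begin{lem}\label{lem:escape}
Every $h^*\in K\setminus\{h_1\}$ has an open neighborhood $\mc O$, independent of the solution, with the following property. If $\eps_0$ is small enough, there is a locally absolutely continuous function $A$ on $\{t\in I:h(t)\in\mc O\}$ such that
\begin{equation}\label{escape}
|A|\leq C,\qquad A'\geq c-CY^2 .
\end{equation}
\end{lem}

\begin{proof}
Set $v=-\nabla V(h^*)\neq0$. Suppose first that $d(h^*)>1$. Take a divergence-free field $\Phi\in C_c^\infty(\Omega)$ equal to $v$ near $\ov{\widehat{\mc B}(h^*)}$. For $\mc O$ and $\eps_0$ small we have $\beta=0$, and \eqref{Mphi} and \eqref{basic} give $M_\Phi'\geq\frac12|v|^2-C(Y+Y^2)$. So $A=M_\Phi$ satisfies \eqref{escape}.

Suppose now that $d(h^*)=1$. Put $\nu^*=\nabla d(h^*)$, and let $x^*=h^*-\nu^*$ be the contact point. Since $K$ is free, $v/|v|\neq-\nu^*$. Hence $\xi=\nu^*+v/|v|$ satisfies
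\[
\xi\cdot\nu^*>0,\qquad c_0:=\xi\cdot v>0 .
\]

\emph{Step 1: geometry of the gap.} Let $\kappa>0$ be small and let $h\in\Omega^0$ with $|h-h^*|<\kappa$. Set
\[
\nu=\nabla d(h),\qquad\alpha=\xi\cdot\nu\geq c,\qquad x_h=h-\nu,\qquad \mc N=\widehat{\mc F}(h)\cap B(x^*,\kappa).
\]
For $x\in\ov\Omega\cap\ov{B(x^*,\kappa)}$, set
\[
\theta=\frac{x-h}{|x-h|},\qquad r=(|x-h|-1)_+,\qquad H=d(x)+r,\qquad\chi=\frac{d(x)}{H}.
\]
Thus $\chi=1$ on the ball and $\chi=0$ on the wall. In this step the constants do not depend on $\kappa$. We claim that on $\ov{\mc N}$
\begin{equation}\label{gap}
|\theta+\nu|+|x-x_h|+|\nabla d(x)-\nu|\leq C\sqrt H,\qquad H\leq3\kappa .
\end{equation}
The second bound follows from the triangle inequality. For the first, put $r_0=R-d(h)\geq c$ and $y=x-h$. By (H1), $B(h+r_0\nu,R)\subset\Omega$, so $d(x)\geq R-|y-r_0\nu|$. Since $R-1\geq r_0$ and $|y|\geq1$,
\[
H\geq r_0+|y|-|y-r_0\nu|\geq\frac{(r_0+|y|)^2-|y-r_0\nu|^2}{2(r_0+|y|)}=\frac{r_0|y|\,|\theta+\nu|^2}{2(r_0+|y|)}\geq c|\theta+\nu|^2 .
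\]
Moreover $x-x_h=r\theta+(\theta+\nu)$, the field $\nabla d$ is Lipschitz near $x^*$, and $\nabla d(x_h)=\nu$. This proves \eqref{gap}. In particular $H\geq c|x-x_h|^2$, so that
\begin{equation}\label{integrals}
\int_{\mc N}\frac{dx}H\leq C\kappa,\qquad\int_{\partial\widehat{\mc B}(h)\cap B(x^*,\kappa)}\big(H^{-1/2}+|\log H|\big)\,d\Gamma\leq C .
\end{equation}

Consider the rigid field
\[
\Xi(x)=\xi+(\nu\times\xi)\times(x-h).
\]
Its rotation is chosen so that $\Xi(x_h)=\alpha\nu$: the ball rolls without slipping as it leaves the wall. We have $\nabla\chi=(r\nabla d-d\,\theta)/H^2$ in $\mc N$, and $\partial_t\chi=d\,(\theta\cdot\ell)/H^2$ when $h=h(t)$. So \eqref{gap} gives, in $\mc N$,
\begin{equation}\label{expansions}
\Xi=\alpha\nu+O(H^{1/2}),\qquad\nabla\chi=\frac\nu H+O(H^{-1/2}),\qquad|\partial_t\chi|\leq\frac{|\ell|}H,\qquad|\nabla H|\leq CH^{1/2}.
\end{equation}
For small $\kappa$ it follows that
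\begin{equation}\label{sign}
\frac{\alpha}{2H}\leq\Xi\cdot\nabla\chi\leq\frac CH\quad\text{in }\mc N .
\end{equation}

\emph{Step 2: the test field.} Let $\zeta\in C_c^\infty(B(x^*,\kappa))$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ near $x^*$. The set $\ov{\widehat{\mc B}(h^*)}\cap\supp(1-\zeta)$ is a compact subset of $\Omega$. Let $\chi^0\in C_c^\infty(\Omega)$ be equal to $1$ near it. For $h\in\Omega^0$ close enough to $h^*$, the field
\[
\Phi^0_h=\big(\zeta\chi+(1-\zeta)\chi^0\big)\,\Xi
\]
is Lipschitz, vanishes on $\partial\Omega$ and equals $\Xi$ on the ball. Its divergence is
\[
\div\Phi^0_h=\zeta\,\Xi\cdot\nabla\chi+g_h,\qquad g_h=\Xi\cdot\big[(\chi-\chi^0)\nabla\zeta+(1-\zeta)\nabla\chi^0\big].
\]
Since $\nabla\zeta$ vanishes near $x^*$, the function $g_h(x)$ is continuous in $(h,x)$ up to $h=h^*$. It vanishes on $\partial\Omega$ and on $\ov{\widehat{\mc B}(h)}$. From $\int_\Omega\div\Phi_h^0=0$, \eqref{integrals} and \eqref{sign}, we get $|\int_\Omega g_h|\leq C\kappa$, with $C$ independent of $\kappa$. This remains true for $h=h^*$.

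Approximate $g_{h^*}$ uniformly within $\kappa$ by a function in $C_c^\infty(\widehat{\mc F}(h^*))$. Then remove the mean with a multiple of a fixed bump function. This gives $g\in C_c^\infty(\widehat{\mc F}(h^*))$ such that
\[
\int g=0,\qquad\|g-g_{h^*}\|_\infty\leq C_0\kappa,
\]
with $C_0$ independent of $\kappa$. The open set $\widehat{\mc F}(h^*)$ is connected. Indeed, the ball given by (H1) at $x^*$ contains $\ov{\widehat{\mc B}(h^*)}\setminus\{x^*\}$ and stays connected when this set is removed. Hence $g=\div\Psi$ for some $\Psi\in C_c^\infty(\widehat{\mc F}(h^*))$.

We now fix $\kappa$ so small that $2C_0\kappa\int_\Omega p\leq c_0/4$, which is possible by \eqref{basic}. From now on the constants may depend on $\kappa$. We choose $\mc O$ so small that, for $h\in\mc O\cap\Omega^0$, the field $\Psi$ vanishes on the ball, $\|g-g_h\|_\infty\leq2C_0\kappa$, and $-\nabla V(h)\cdot\xi\geq3c_0/4$. We apply \eqref{Mphi} to
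\[
\Phi=\Phi^0_{h(t)}-\Psi,
\]
for which $\ell_\Phi=\xi$ and $\omega_\Phi=\nu\times\xi$. This field is bounded, and
\begin{equation}\label{derPhi}
\nabla\Phi=\zeta\,\Xi\otimes\nabla\chi+O(1),\qquad\partial_t\Phi=\zeta\,\partial_t\chi\,\Xi+O(|\ell|),
\end{equation}
where the first terms vanish outside $\mc N$.

\emph{Step 3: force, pressure and inertia.} Since $\beta\nabla d(h)\cdot\xi=\beta\alpha\geq0$,
\begin{equation}\label{force}
w\cdot\ell_\Phi+\varpi\cdot\omega_\Phi\geq\frac{3c_0}4-CY .
\end{equation}
By \eqref{sign} and Step 2,
\begin{equation}\label{pressure}
\int_\Omega p\div\Phi\geq\frac\alpha2\int_{\mc N}\frac{\zeta p}H-\frac{c_0}4 .
\end{equation}
Put $Z=|\ell|+|u|\sqrt H$. By \eqref{expansions} and Young's inequality, in $\mc N$,
\[
(u\cdot\Xi)(\partial_t\chi+u\cdot\nabla\chi)=\frac1H\big(\alpha\,u\cdot\nu+O(Z)\big)\big(u\cdot\nu+O(Z)\big)\geq-C\frac{Z^2}H\geq-C\frac{|\ell|^2}H-C|u|^2 .
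\]
Since $\ell$ is bounded, Young's inequality also gives
\[
C\rho|\ell|^2\leq\frac\alpha2p+C|\ell|^{2\gamma/(\gamma-1)}\leq\frac\alpha2p+C|\ell|^2 .
\]
Together with \eqref{basic}, \eqref{integrals} and \eqref{derPhi}, this yields
\begin{equation}\label{inertia}
\int_\Omega\varrho u\cdot(\partial_t\Phi+u\cdot\nabla\Phi)\geq-\frac\alpha2\int_{\mc N}\frac{\zeta p}H-CY^2 .
\end{equation}

\emph{Step 4: viscosity.} By \eqref{expansions}, $\Xi\otimes\nabla\chi=\alpha\,\nu\otimes\nu/H+O(H^{-1/2})$, and $H^{-1/2}$ is bounded in $L^2(\mc N)$ by \eqref{integrals}. Since $\nu$ does not depend on $x$, we have $\nu\cdot\mathbb S(u)\nu=\div\widetilde u$ with $\widetilde u=2\mu(u\cdot\nu)\nu+\lambda u$. Therefore
\begin{align*}
\int_\Omega\mathbb S(u):\nabla\Phi&=\alpha\int_{\mc N}\frac\zeta H\div\widetilde u+O(Y)\\
&=-\alpha\int_{\partial\mc B(t)}\frac\zeta H\,\widetilde u\cdot\theta\,d\Gamma-\alpha\int_{\mc N}\widetilde u\cdot\nabla\frac\zeta H+O(Y).
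\end{align*}
We have $|\nabla(\zeta/H)|\leq CH^{-3/2}$ and $H\geq d$. By Hardy's inequality in $H^1_0(\Omega)$, the last integral is bounded in absolute value by
\[
C\|u/d\|_{L^2(\Omega)}\|H^{-1/2}\|_{L^2(\mc N)}\leq CY .
\]
On the sphere, $u=\ell+\omega\times\theta$ and $\theta=-\nu+O(\sqrt H)$. Hence $-\widetilde u\cdot\theta=(2\mu+\lambda)\,\ell\cdot\nu+O(Y\sqrt H)$, and by \eqref{integrals}
\[
\int_\Omega\mathbb S(u):\nabla\Phi=(2\mu+\lambda)\,\alpha\,(\ell\cdot\nu)\int_{\partial\mc B(t)}\frac\zeta H\,d\Gamma+O(Y).
\]
The surface integral blows up at contact, but this term is essentially a time derivative. Indeed, let
\[
G(h)=\int_{|y|=1}\zeta(h+y)\log d(h+y)\,d\Gamma(y).
\]
On the sphere $H=d$. So \eqref{gap} and \eqref{integrals} give
\[
|G|\leq C,\qquad\frac d{dt}G(h)=(\ell\cdot\nu)\int_{\partial\mc B(t)}\frac\zeta H\,d\Gamma+O(|\ell|).
\]
Since $|\alpha'|\leq C|\ell|$, we obtain
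\begin{equation}\label{viscous}
\int_\Omega\mathbb S(u):\nabla\Phi=\frac d{dt}\big[(2\mu+\lambda)\,\alpha\,G(h)\big]+O(Y).
\end{equation}

The function $A=M_\Phi+(2\mu+\lambda)\alpha G(h)$ is bounded. By \eqref{Mphi} and \eqref{force}--\eqref{viscous},
\[
A'\geq\frac{c_0}2-C(Y+Y^2)\geq\frac{c_0}4-CY^2 .\qedhere
\]
\end{proof}

\subsection{Estimates near the target}\label{sec:target}

We use the Bogovskii operator $\mathfrak B$ of the domain $F_1=\widehat{\mc F}(h_1)$; see \cite[Section III.3]{Galdi}. It is linear, maps functions in $C_c^\infty(F_1)$ with zero mean into $C_c^\infty(F_1)^3$, and satisfies $\div\mathfrak Bg=g$. For $1<q<\infty$, $j\geq0$ and $\mathbf a\in C_c^\infty(F_1)^3$,
\begin{equation}\label{bog}
\|\mathfrak Bg\|_{W^{j+1,q}}\leq C\|g\|_{W^{j,q}},\qquad\|\mathfrak B\div\mathbf a\|_q\leq C\|\mathbf a\|_q .
\end{equation}

\begin{lem}\label{lem:target}
There is $\delta>0$ such that, for $\eps_0$ small enough and each $\psi\in C_c^\infty(B(h_1,\delta))$,
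\begin{equation}\label{local}
\int_I\psi(h)^2E\,dt\leq C_\psi\Big(\esssup_IE+\int_IY^2\,dt\Big).
\end{equation}
\end{lem}

\begin{proof}
Choose $\delta$ so that $1+2\delta<d(h_1)$ and \eqref{spring} holds on $B(h_1,\delta)$, and choose $\eps_0<\delta$. We work at times where $|h-h_1|<\delta$, so that $\beta=0$. Let $\Phi^1,\Phi^2,\Phi^3\in C_c^\infty(\Omega)$ be divergence-free fields that equal the vectors of the canonical basis on $B(h_1,1+2\delta)$. By \eqref{basic} the kinetic energy is at most $CY^2$. It remains to estimate $V(h)$ and $\Pi=\int_{\mc F(t)}P(\rho,\ov\rho)$.

\emph{Step 1: the position.} For $\phi=\sum_i(h_1-h)_i\Phi^i$, formula \eqref{Mphi} gives
\[
M_\phi'\geq k_p|h-h_1|^2-C|h-h_1|Y-CY^2\geq V(h)-CY^2 .
\]
Moreover $|M_\phi|\leq C\min(E,Y)$. Hence $(\psi(h)^2M_\phi)'\geq\psi(h)^2V(h)-C_\psi Y^2$. Integration bounds $\int_I\psi(h)^2V(h)$ by the right-hand side of \eqref{local}.

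\emph{Step 2: two inequalities for the density.} Fix a nondecreasing function $b\in C^1$, constant for large $z$, such that $b(z)\leq z$, with equality on $[0,2\ov\rho]$. Let $z_*$ be the mean of $b(\rho)$ on $\mc F(t)$. We claim that
\begin{equation}\label{coercive}
\int_{\mc F(t)}p\,\big(b(\rho)-z_*\big)\geq c\,\Pi,\qquad\int_{\mc F(t)}|b(\rho)-z_*|^2\leq C\,\Pi .
\end{equation}
The second inequality follows from $|b(z)-\ov\rho|^2\leq CP(z,\ov\rho)$, because the mean minimizes the $L^2$ distance to constants.

For the first, note that $z_*\leq\ov\rho$. Since $\|\rho\|_\gamma\leq C$, at least half of the mass lies in $\{\rho\leq L\}$ for some fixed $L$, and so $z_*\geq c$. Uniformly in $z_*\in[c,\ov\rho]$,
\[
(z^\gamma-z_*^\gamma)(b(z)-z_*)\geq cP(z,z_*)\qquad(z\geq0).
\]
Indeed, both sides are comparable to $(z-z_*)^2$ for $z\leq2\ov\rho$, and to $z^\gamma$ for $z\geq2\ov\rho$. We take $z=\rho$ and integrate over $\mc F(t)$. The claim follows, since $b(\rho)-z_*$ has zero mean and $\int_{\mc F(t)}P(\rho,z_*)=\Pi+|F_1|P(\ov\rho,z_*)\geq\Pi$.

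\emph{Step 3: change of variables.} Let $X(t,\cdot)$ be the time-one flow of the autonomous field $\sum_i(h(t)-h_1)_i\Phi^i$. It is a volume-preserving diffeomorphism of $\ov\Omega$ that depends smoothly on $h(t)$. It is the identity near $\partial\Omega$, and the translation by $h(t)-h_1$ near $\ov{\widehat{\mc B}(h_1)}$. By \eqref{renorm}, the function $\widetilde b=b(\rho)\circ X$ satisfies
\[
\partial_t\widetilde b+\div(\widetilde b\,v)=g,\qquad v=(\nabla X)^{-1}(u\circ X-\partial_tX),\qquad g=\big[(b(\rho)-\rho b'(\rho))\div u\big]\circ X .
\]
Here $\|v\|_{H^1}+\|g\|_2\leq CY$. Moreover $v=0$ on $\partial\Omega$, and $v=\omega\times(y-h_1)$ on $\widehat{\mc B}(h_1)$.

Let $\sigma_k=\sigma(k\dist(y,\partial F_1))$ in $F_1$, where $k$ is large and $\sigma$ is smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Near the ball $\nabla\sigma_k$ is radial, hence orthogonal to $\omega\times(y-h_1)$. So Hardy's inequality gives $\|v\cdot\nabla\sigma_k\|_2\leq CY$, uniformly in $k$. Put $z_k=\int\sigma_k\widetilde b\big/\int\sigma_k$. Then $|z_k'|\leq CY$, and
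\[
\partial_t\big[\sigma_k(\widetilde b-z_k)\big]=-\div\mathbf a_k+g_k,\qquad\mathbf a_k=\sigma_k\widetilde b\,v,\qquad g_k=\sigma_kg+\widetilde b\,v\cdot\nabla\sigma_k-z_k'\sigma_k,
\]
where $\int g_k=0$ and $\|\mathbf a_k\|_6+\|g_k\|_2\leq CY$.

Let $\pi_k$ be the mollification in $y$ of $\sigma_k(\widetilde b-z_k)$ at scale $1/(2k)$. It belongs to $C_c^\infty(F_1)$, has zero mean and is uniformly bounded. For each $t$ it tends to $\widetilde b-z_*$ in $L^2(F_1)$. Define $\phi_k$ by
\[
\phi_k\circ X=(\nabla X)\,\mathfrak B\pi_k\ \text{ in }F_1,\qquad\phi_k=0\ \text{ in }\mc B(t).
\]
Since $\det\nabla X=1$, we have $(\div\phi_k)\circ X=\pi_k$. By \eqref{bog} and $H^1\subset L^6$, the field $\phi_k$ is allowed in Lemma~\ref{lem:test}, and uniformly in $k$
\[
\|\phi_k\|_{H^1}\leq C\|\pi_k\|_2,\qquad\|\phi_k\|_{W^{1,q}}\leq C_q\quad(q<\infty),\qquad\|\partial_t\phi_k\|_6\leq CY .
\]

\emph{Step 4: the density.} Define $q<\infty$ by $\frac1q=\frac23-\frac1\gamma$. Then
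\[
\Big|\int\rho u\cdot(\partial_t\phi_k+u\cdot\nabla\phi_k)\Big|\leq\|\rho\|_{3/2}\|u\|_6\|\partial_t\phi_k\|_6+\|\rho\|_\gamma\|u\|_6^2\|\nabla\phi_k\|_q\leq CY^2 .
\]
Also $|M_{\phi_k}|\leq C\min(\sqrt E\,\|\pi_k\|_2,\,Y)$. So \eqref{Mphi} gives
\[
\big(\psi(h)^2M_{\phi_k}\big)'\geq\psi(h)^2\Big(\int_{F_1}(p\circ X)\,\pi_k-CY\|\pi_k\|_2\Big)-C_\psi Y^2 .
\]
We integrate between almost any two times and let $k\to\infty$ by dominated convergence. Then \eqref{coercive} and Young's inequality bound $\int_I\psi(h)^2\Pi$ by the right-hand side of \eqref{local}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

\begin{proof}
Let $h^*\in K\setminus\{h_1\}$, and let $\mc O$ and $A$ be given by Lemma~\ref{lem:escape}. We may assume that $V\geq c$ on $\mc O$. Take $\psi\in C_c^\infty(\mc O)$ equal to $1$ near $h^*$. Then
\[
\big(\psi(h)^2A\big)'\geq c\,\psi(h)^2-C|\psi(h)||\ell|-CY^2\geq\frac c2\psi(h)^2-CY^2,\qquad|\psi(h)^2A|\leq CV(h)\leq CE .
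\]
Since $E\leq E_*$, integration shows that \eqref{local} also holds for this $\psi$. With Lemma~\ref{lem:target}, every point of $K$ thus has a cutoff $\psi$, equal to $1$ near that point, for which \eqref{local} holds. We extract a finite cover of $K$, take the smallest of the corresponding $\eps_0$, and add the estimates.
\end{proof}

To pass from \eqref{key} to exponential decay we use an elementary lemma.

\begin{lem}\label{lem:iteration}
Let $\mc E,\mc D\geq0$ be measurable on $(0,T)$, $T\leq\infty$, with $\mc E$ bounded. Let $C_1>0$ and $\eta\geq0$. Assume that
\begin{align}
\mc E(t)+\int_{s+1}^t\mc D&\leq\mc E(s)+\eta&&\text{for a.e. $s$ and a.e. $t>s+1$},\label{it1}\\
\int_s^t\mc E&\leq C_1\Big(\esssup_{(s,t)}\mc E+\int_s^t\mc D+\eta\Big)&&\text{for all $s<t$ in $(0,T)$}.\label{it2}
\end{align}
Then $\mc E(t)\leq2e^{-ct}\esssup\mc E+3\eta$ for a.e. $t$, with $c=\log2/(2+4C_1)$.
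\end{lem}

\begin{proof}
Put $S(t)=\esssup_{(t,T)}\mc E$ and $L=2+4C_1$, and let $t+L<T$. By \eqref{it1} we have $\int_{t+1}^T\mc D\leq S(t)+\eta$, and $S(t+L)\leq\mc E(s)+\eta$ for a.e. $s\in(t+1,t+L-1)$. Integrating in $s$ and using \eqref{it2}, we get
\[
4C_1\big(S(t+L)-\eta\big)\leq2C_1\big(S(t)+\eta\big).
\]
Hence $S(t+L)\leq\frac12S(t)+\frac32\eta$, and $S(jL)\leq2^{-j}S(0)+3\eta$ by induction.
\end{proof}

\section{Global in time existence of solutions}\label{sec:existence}

In this section we first prove the following result.

\begin{thm}\label{thm:exist}
Let $\ov\rho,E_*>0$, and assume that $K=\{h\in U\cap\mc A:V(h)\leq E_*\}$ is compact and free. There is $c>0$ such that, for all data with mean density $\ov\rho$, $h_0\in U$ and $E_0<E_*$, the system \eqref{system}--\eqref{feedback} has a global weak solution satisfying \eqref{decay}.
\end{thm}

We add a thin repulsive barrier along the wall, and then remove it. The building block is Feireisl's existence theorem for a prescribed force.

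\begin{thm}[{\cite[Theorem 4.1]{F03}}]\label{thm:F}
Let $T>0$ and $g\in L^\infty((0,T)\times\Omega)^3$, and consider data of finite energy with $h_0\in\Omega^0$. There is a triplet $(\rho,u,h)$ that satisfies {\rm(i)--(iii)} of Definition~\ref{def:weak} on $(0,T)$, with $w\cdot\ell_\phi$ replaced by $\int_\Omega\varrho g\cdot\phi$. Its energy $E^\flat$, defined as $E$ without the term $V(h)$, satisfies
\[
E^\flat(t)+\int_0^t\!\!\int_\Omega\mathbb S(u):\nabla u\leq E^\flat(0)+\int_0^t\!\!\int_\Omega\varrho g\cdot u\qquad\text{for a.e. }t\in(0,T).
\]
\end{thm}

In \cite{F03} the continuity equation is written for $\varrho$. This is equivalent to \eqref{renorm}, since $\mathbf 1_{\mc B(t)}$ is transported by $u$ and $\div u=0$ in the ball.

\subsection{Approximate solutions}

Let $\eps>0$ be small. If $K\subset\Omega^0$, set $W=0$. Otherwise (H1) holds, and we set
\[
W(h)=2E_*\Big(1-\frac{d(h)-1}\eps\Big)_+^2 .
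\]
This function is $C^{1,1}$ near $\mc A$ and equals $2E_*$ at contact. Moreover $-\nabla W=\beta\nabla d$, where $\beta\geq0$ vanishes for $d\geq1+\eps$. In the damper we replace $\ell$ by the solution $z$ of $\eps z'+z=\ell$, $z(0)=0$. We define
\[
\mc E=E+W(h)+\frac{\eps k_d}2|z|^2,\qquad\mc D=\int_\Omega\mathbb S(u):\nabla u+k_d|z|^2 .
\]

If $d(h_0)>1$, we keep the given data. If $d(h_0)=1$, we move the ball to $h_0^\eps=h_0+\eps\nabla d(h_0)$. The reflection that exchanges $h_0$ and $h_0^\eps$ is then used to carry the fluid data from $\widehat{\mc B}(h_0^\eps)\setminus\widehat{\mc B}(h_0)$ to $\widehat{\mc B}(h_0)\setminus\widehat{\mc B}(h_0^\eps)$. This does not change the mass or the energy of the fluid. In both cases the initial densities and momenta converge in $L^1$ as $\eps\to0$, and $\mc E(0)\to E_0$. We may thus assume that $\mc E(0)+2\eps\leq E_*$.

\emph{One time step.} Suppose that the solution is built up to a time $t_j$, with $t_0=0$, and that the state at $t_j$ satisfies $\mc E(t_j)\leq E_*$. Then $h^j=h(t_j)$ belongs to $K\cap\Omega^0$. Let $\vartheta\in C_c^\infty(B(0,\frac12))$ be radial with integral $1$. We apply Theorem~\ref{thm:F} on $(t_j,t_j+1)$ with
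\[
g=\rho_{\mc B}^{-1}\,\vartheta(x-h^j)\,w^j,\qquad w^j=-\nabla(V+W)(h^j)-k_dz(t_j).
\]
We have $|w^j|\leq C_\eps$. By the energy inequality, $|\ell|+|\omega|+k_d|z|+k_d|z'|\leq C_\eps$ on this interval. Hence there is $\tau\in(0,1)$, depending on $\eps$ but not on $j$, such that the following holds on $(t_j,t_j+\tau)$. The center $h$ stays in $U$, the ball contains the support of $g$, and for $\phi$ rigid on the ball
\[
\int_\Omega\varrho g\cdot\phi=w^j\cdot\ell_\phi+\varpi\cdot\omega_\phi,\qquad\varpi=(h^j-h)\times w^j .
\]
Furthermore,
\begin{equation}\label{approxforce}
w^j=-\nabla(V+W)(h)-k_dz+e,\qquad|e|+|\varpi|+|e\cdot\ell+\varpi\cdot\omega|\leq\eps^2 .
\end{equation}
Since $z\cdot\ell=|z|^2+\frac\eps2(|z|^2)'$, the energy inequality becomes
\begin{equation}\label{step}
\mc E(t)+\int_{t_j}^t\mc D\leq\mc E(t_j)+\eps^2(t-t_j)\qquad\text{for a.e. }t\in(t_j,t_j+\tau).
\end{equation}

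\emph{Choice of $t_{j+1}$.} Almost every $t\in(t_j,t_j+\tau)$ is a Lebesgue point of $t\mapsto\varrho u\in L^1(\Omega)$ at which $u(t)$ is rigid on the ball and \eqref{step} holds. At such a time we can restart from the current state, and the concatenation still satisfies (i)--(iii). We choose $t_{j+1}$ among these times. Let $e_j$ be the essential infimum of $\mc E$ on $(t_j,t_j+\tau)$.
\begin{itemize}
\item If $e_j<\mc E(t_j)-\eps$, we require $\mc E(t_{j+1})<\min\big(\mc E(t_j)-\eps,\,e_j+\eps\big)$.
\item Otherwise we require $t_{j+1}>t_j+\tau/2$.
\end{itemize}
In both cases, using \eqref{step} in the second,
\begin{equation}\label{choice}
\mc E(t_{j+1})\leq\mc E(s)+2\eps\qquad\text{for a.e. }s\in(t_j,t_{j+1}).
\end{equation}

We stop as soon as $t_j\geq1/\eps$. Summing \eqref{step}, we find
\begin{equation}\label{total}
\mc E(t)+\int_0^t\mc D\leq\mc E(0)+2\eps\leq E_*
\end{equation}
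at every $t_j$ and for a.e. $t$, so the induction can always be continued. Each step either lowers $\mc E$ by $\eps$ or has length at least $\tau/2$. Hence the time $1/\eps$ is reached in finitely many steps. By \eqref{total} and the continuity of $h$, we have $h(t)\in K\cap\Omega^0$ for all $t$.

\emph{Decay.} We apply Lemma~\ref{lem:iteration} on $(0,1/\eps)$ with $\eta=4\eps$. Inequality \eqref{it1} follows from \eqref{choice} and from \eqref{step}, summed from $t_{j+1}$ on.

For \eqref{it2} we use Proposition~\ref{prop:key} with $f=-k_dz+e$. Since $\int_\Omega\mathbb S(u):\nabla u\geq\mu\|\nabla u\|_2^2$, we have $Y^2\leq C\mc D+C\eps^4$. The barrier is at most $2E_*$ and vanishes near $h_1$, so $W\leq CV$ on $K$ and $\mc E\leq CE+\mc D$. Thus \eqref{it2} holds with $C_1$ independent of $\eps$. We obtain
\begin{equation}\label{approxdecay}
\mc E(t)\leq2\big(\mc E(0)+2\eps\big)e^{-ct}+12\eps\qquad\text{for a.e. }t\in(0,1/\eps),
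\end{equation}
with $c$ independent of $\eps$ and of the data.

\subsection{Proof of Theorem~\ref{thm:exist}}

\begin{proof}
We now index the approximate solutions by $\eps$ and let $\eps\to0$ along a subsequence. By \eqref{total}, for every $T>0$,
\begin{gather*}
h_\eps\to h\ \text{ in }C([0,T]),\qquad(\ell_\eps,\omega_\eps)\overset*\rightharpoonup(\ell,\omega)\ \text{ in }L^\infty(0,T),\\
u_\eps\rightharpoonup u\ \text{ in }L^2(0,T;H^1_0(\Omega)),\qquad\rho_\eps\to\rho\ \text{ in }C_{\rm weak}([0,T];L^\gamma).
\end{gather*}
Since $L^\gamma(\Omega)$ embeds compactly in $H^{-1}(\Omega)$, we also have $\varrho_\eps u_\eps\rightharpoonup\varrho u$. The functions $z_\eps$ are bounded and $\eps z_\eps'\to0$ in distributions, so $z_\eps\overset*\rightharpoonup\ell$. In the limit, $h'=\ell$, $h(t)\in K$, and on $\mc B(t)$ we have $\rho=0$ and $u=\ell+\omega\times(x-h)$.

\emph{Step 1: compactness of the density.} The barrier forces are not uniformly bounded, so we cannot quote the stability theorem of \cite{F03}. However, the Lions--Feireisl argument on which it rests needs the momentum equation only inside the fluid, as we now check.

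Let $Q=\{(t,x):0<t<T,\ x\in\mc F(t)\}$. On each cylinder compactly contained in $Q$, and for small $\eps$, the pair $(\rho_\eps,u_\eps)$ is a renormalized solution of the unforced compressible Navier--Stokes equations with uniform energy bounds. Let $T_k$ be the usual smooth concave truncations of the identity at height $k$, and let bars denote weak limits. The interior results of \cite[Chapters 5 and 6]{F04} (see also \cite[Sections 4.1--4.3]{FNP}) give three facts:
\begin{itemize}
\item $\rho_\eps$ is bounded in $L^{\gamma+\theta}_{\rm loc}(Q)$ for some $\theta>0$;
\item $\rho_\eps u_\eps\otimes u_\eps\rightharpoonup\rho u\otimes u$ in $L^1_{\rm loc}(Q)$;
\item a.e. in $Q$, the effective viscous flux identity holds:
\[
a\Big(\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\;\ov{T_k(\rho)}\Big)=(2\mu+\lambda)\Big(\ov{T_k(\rho)\div u}-\ov{T_k(\rho)}\div u\Big).
\]
\end{itemize}
The left-hand side of this identity is nonnegative. As in \cite[Section 4.4]{FNP}, convexity gives, for every compact $Q'\subset Q$,
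\begin{align*}
\limsup_{\eps\to0}\int_{Q'}|T_k(\rho_\eps)-T_k(\rho)|^{\gamma+1}&\leq\int_{Q'}\Big(\ov{\rho^\gamma T_k(\rho)}-\ov{\rho^\gamma}\;\ov{T_k(\rho)}\Big)\\
&\leq C\limsup_{\eps\to0}\|T_k(\rho_\eps)-T_k(\rho)\|_{L^2(Q')} .
\end{align*}
Here $C$ involves only the $L^2$ bound on $\div u_\eps$, so it does not depend on $k$ or $Q'$. The functions $T_k$ are bounded, and $\rho_\eps\to0=\rho$ a.e. outside $Q$. Exhausting $Q$, we conclude that
\begin{gather*}
\sup_k\ \limsup_{\eps\to0}\|T_k(\rho_\eps)-T_k(\rho)\|_{L^{\gamma+1}((0,T)\times\Omega)}<\infty,\\
\ov{T_k(\rho)\div u}\geq\ov{T_k(\rho)}\div u\quad\text{a.e. in }(0,T)\times\Omega .
\end{gather*}
The rest of the argument \cite[Sections 4.5 and 4.6]{FNP} uses only these two properties, the renormalized continuity equations in $\R^3$, and the strong convergence of the initial densities. It shows that $(\rho,u)$ satisfies \eqref{renorm} and that $\rho_\eps\to\rho$ in $L^1((0,T)\times\Omega)$. Consequently $\rho_\eps^\gamma\to\rho^\gamma$ in $L^1_{\rm loc}(Q)$. As a renormalized solution, $\rho$ belongs to $C([0,T];L^1)$; see \cite[Chapter 4]{F04}.

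\emph{Step 2: the momentum equation.} Let $\phi$ be a test function in \eqref{momentum} for the limit trajectory $h$, supported in $\{t<T\}$. Since $h_\eps\to h$ uniformly, it is also a test function for $h_\eps$ when $\eps$ is small. For $\delta>0$, the set $\supp\mathbb D(\phi)\cap\{t\geq\delta\}$ is compact in $Q$, and the times $t<\delta$ contribute $O(\delta)$ to the pressure and convective terms. So the volume integrals pass to the limit by Step 1.

If $d(h(t))=1$, then $\phi$ vanishes near the contact point at all times close to $t$. Since $\phi$ is rigid near the ball, it vanishes near the whole ball at those times. Thus $(\ell_\phi,\omega_\phi)$ is supported in a compact set of times on which $d(h)>1$. On this set $\nabla W(h_\eps)=0$ for small $\eps$. By \eqref{approxforce}, the force term therefore converges to $\int(-\nabla V(h)-k_d\ell)\cdot\ell_\phi\,dt$. This proves \eqref{momentum}.

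\emph{Step 3: the energy.} We multiply \eqref{total} and \eqref{approxdecay} by nonnegative test functions of time and integrate. We drop the nonnegative terms $W$ and $\frac{\eps k_d}2|z_\eps|^2$. By weak lower semicontinuity we obtain (iv) of Definition~\ref{def:weak} and \eqref{decay}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}--\ref{thm:any} and Corollary~\ref{cor:RT}}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:all} and \ref{thm:any}]
Suppose that $K=\{h\in U\cap\mc A:V(h)\leq E_*\}$ is compact and free. Then Theorem~\ref{thm:exist} gives the conclusion of Theorem~\ref{thm:main}.

Consider next any weak solution with $E_0<E_*$. By (iv), we have $h(t)\in K$, $E\leq E_0$ and $\int_0^\infty D\leq E_0$. On an interval without contact we apply Proposition~\ref{prop:key} with $f=-k_d\ell$, $\beta=0$ and $\varpi=0$. Since $Y^2\leq CD$, this gives $\int_{T_1}^{T_2}E\leq CE_0$. If $T_2=\infty$, then $h-h_1$ is Lipschitz and square integrable, so it tends to $0$. Under the strong energy inequality, Lemma~\ref{lem:iteration} applies to $E$ and $D$ with $\eta=0$ and gives the exponential bound. These are the conclusions of Theorem~\ref{thm:all}.

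It remains to check in each case that $K$ is compact and free.

Assume (H1) and (H2), with $U=\R^3$ and $V$ given by \eqref{spring}. A contact position has the form $h=x-n(x)$ with $x\in\partial\Omega$, and then $\nabla d(h)=-n(x)$. If $h-h_1=s\nabla d(h)$ with $s>0$, then $h_1-x=(s-1)n(x)$. Since $|h_1-x|>1$, this forces $s>2$, which contradicts (H2). So $K$ is free.

In Theorem~\ref{thm:any}(a), $K$ is a closed ball centered at $h_1$ of radius less than $d(h_1)-1$. It lies in $\Omega^0$ and is free.

For Theorem~\ref{thm:any}(b), let $\Omega'$ be the component of $\Omega^0$ containing $h_1$, and choose $\delta$ with $\ov{B(h_1,\delta)}\subset\Omega'$. The open set $\Omega'\setminus\{h_1\}$ is connected. So there is a smooth diffeomorphism $\Lambda$ of $\R^3$, equal to the identity outside a compact subset of $\Omega'\setminus\{h_1\}$, such that $\Lambda(h_0)\in B(h_1,\delta)$. (If $h_0\notin B(h_1,\delta)$, use the flow of a field tangent to a simple arc from $h_0$ into this ball.) Let $\varphi$ be smooth on $[0,\delta)$, with $\varphi(r)=\frac{k_p}2r^2$ near $0$, $\varphi'>0$ on $(0,\delta)$, and $\varphi(r)\to\infty$ as $r\to\delta$. Set
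\[
U=\Lambda^{-1}(B(h_1,\delta)),\qquad V(h)=\varphi(|\Lambda(h)-h_1|).
\]
Then $\ov U\subset\Omega^0$, the sublevel sets of $V$ are compact, and $h_1$ is its only critical point. So $K$ is free for every $E_*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:RT}]
The solutions of \cite[Theorem 1.1]{RT} satisfy $d(h)\geq1+\eta$ for some $\eta>0$. After a finite time the gain equals $1$ and the energy identity holds. The set $\{x\in\Omega:d(x)\geq1+\eta\}$ is free, so Proposition~\ref{prop:key} and Lemma~\ref{lem:iteration} give $E(t)\leq Ce^{-ct}$.

By \cite[Theorem 1.2]{RT}, $\rho\to\ov\rho$ uniformly. Hence $\rho-\ov\rho$ and $u$ decay exponentially in $L^2(\mc F(t))$. They are bounded in $H^3(\mc F(t))$, and we conclude by interpolation. The interpolation constants are uniform in time because $d(h)\geq1+\eta$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

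\begin{proof}
Put $y(t)=\sup_{[0,t]}|h-h^*|$. Since $E_0=V(h_0)$, the energy inequality gives
\begin{equation}\label{rest}
\frac m2|\ell(t)|^2+\int_0^tD\leq V(h_0)-V(h(t))\qquad\text{for a.e. }t .
\end{equation}

\emph{Case} (a). Here $\nabla V(h^*)=s\nabla d(h^*)$ with $s>0$. For $h\in\mc A$,
\[
0\leq d(h)-1\leq\nabla d(h^*)\cdot(h-h^*)+C|h-h^*|^2 .
\]
Since $V$ is convex, it follows that $V(h)\geq V(h^*)-C|h-h^*|^2$. Then \eqref{rest} gives $|\ell|^2\leq Cy(0)+Cy^2$, and Gr\"onwall's lemma concludes.

\emph{Case} (b). We first show that
\begin{equation}\label{cap}
|\ell|^2\leq C|h-h^*|\,D .
\end{equation}
Let $\delta=|h-h^*|$. For $\delta>\frac12$ this follows from $|\ell|\leq C\|\nabla u\|_2$. Let $\delta\leq\frac12$, and let $\Sigma$ be a cap of the unit sphere such that $h^*+\Sigma\subset\partial\Omega$. The field $u$ vanishes on $h^*+\Sigma$, and it is rigid on $B(h^*,1-\delta)\subset\mc B(t)$. Integrating along radii, we get
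\[
\int_\Sigma\big|\ell+\omega\times\big(h^*+(1-\delta)\theta-h\big)\big|^2\,d\Gamma(\theta)\leq C\delta\|\nabla u\|_2^2 .
\]
A nonzero rigid field cannot vanish on a cap. By compactness, the left-hand side is therefore at least $c(|\ell|^2+|\omega|^2)$. This proves \eqref{cap}.

By \eqref{rest}, $\int_0^tD\leq Cy(t)$ for all $t$. With \eqref{cap} and the Cauchy--Schwarz inequality, we find for $t_1<t_2$
\[
y(t_2)\leq y(t_1)+\int_{t_1}^{t_2}|\ell|\leq y(t_1)+C\sqrt{t_2-t_1}\;y(t_2).
\]
So $y$ at most doubles on each interval of some fixed length. Hence $y(t)\leq Ce^{Ct}y(0)\leq Ce^{Ct}y(0)^{1/2}$.
\end{proof}

\end{document}
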